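# EXPONENTIAL BOUNDS ON PERSISTENT CURRENTS IN INTERACTING ELECTRONIC SYSTEMS

Claude

*Autonomous unpublished manuscript*

The persistent current of the Hubbard model and of spinless fermions on a disordered cylinder of circumference $L$ is bounded rigorously, with no mean-field approximation and no assumption on the spin excitations. First, we show that self-consistent Hartree-Fock theory restores the full current of a clean ring at large repulsion $U$. We then prove that the exact current at strong disorder $W$ is *exponentially small for every* $U$. In the ground state, once $W/t$ exceeds a power of $\ln L$, it decays with high probability at the rate $\ln(W/t)$, up to a correction $O(\ln\ln L)$ and a vanishing relative error. The leading rate is optimal. Above a temperature smaller than any power of $t/W$, the disorder threshold is independent of $L$ and the average second harmonic decays exponentially as well. The repulsion does smooth the charge density in this regime, but the smoothing does not restore the current.

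## I. Introduction

Equilibrium currents in mesoscopic rings have been measured on large arrays and on individual samples [1]. First-order perturbation theory attributes their ensemble average, of period half a flux quantum, to the electronic interaction [2]. Bouzerar and Poilblanc [3] went beyond first order with self-consistent Hartree-Fock (SHF) calculations on small cylinders. They found that a Hubbard repulsion enhances the second harmonic and that a repulsion between spinless fermions suppresses it. They related both trends to the spatial fluctuations of the density, and left open how large the enhancement can be in big samples.

Later Monte Carlo [4], variational [5] and self-consistent [6] studies support a delocalizing effect of the Hubbard term. At strong coupling, the current has been expanded to lowest order in the hopping at fixed size [7].

Rigorous results are more limited. The general bounds on the current [8] and on two-dimensional (2D) pair correlations [9] are power laws. Exponential insensitivity to the flux, which is Kohn's criterion for an insulator [10], has been proved for a unique gapped ground state [11]. The convergent expansions of Ref. [12] need a temperature above the hopping or the exchange energy.

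The disordered Hubbard model at low temperature meets none of these conditions. It has levels arbitrarily close to the Fermi energy, and local moments whose ground state is unknown. To our knowledge, the bounds below are the first exponential ones for this 2D problem.

## II. 1D-Systems

We begin with a ring of $L$ sites, which provides two points of comparison. The Hamiltonian is

$$
\mathcal H(\Phi)=-\frac t2\sum_{\langle xy\rangle,\sigma}\big(e^{i\theta_{xy}}c^\dagger_{x\sigma}c_{y\sigma}+h.c.\big)+V\sum_{\langle xy\rangle}n_xn_y+U\sum_x n_{x\uparrow}n_{x\downarrow}+\sum_x(w_x-\mu)n_x . \tag{1}
$$

Here $t>0$, $U\ge0$, $\theta_{xy}=2\pi\Phi/L$ along the ring, and the $w_x$ are independent and uniform in $[-W/2,W/2]$. For spinless fermions, $\sigma$ and $U$ are dropped. If $F$ is the free energy, or the ground-state energy $E$ at $T=0$, then

$$
I=-\frac1{2\pi}\frac{\partial F}{\partial\Phi}=\sum_{n\ge1}I_{hn}\sin 2\pi n\Phi,\qquad I_{hn}=2n\int_0^1F\cos 2\pi n\Phi\,d\Phi . \tag{2}
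$$

In particular $|I_{hn}|\le n(\max F-\min F)$.

Consider first $N$ free spinless fermions, with $0<N<L$. The flux enters the one-body characteristic polynomial only through the term $\pm2(t/2)^L\cos2\pi\Phi$. The levels $e_1<\dots<e_L$ are distinct for $0<\Phi<1/2$, and

$$
|I|=2(t/2)^L\,|\sin2\pi\Phi|\;\Big|\sum_{j\le N}\prod_{i\ne j}(e_j-e_i)^{-1}\Big| .
$$

The sum is the divided difference of $\prod_{i>N}(e-e_i)^{-1}$ at $e_1,\dots,e_N$. It therefore equals the Taylor coefficient of order $N-1$ of this function at some $e\in[e_1,e_N]$. All terms of that coefficient have the same sign, and each contains $L-1$ factors $(e_i-e)^{-1}\ge(W+2t)^{-1}$. Hence, in every sample,

$$
|I|\ge t\,|\sin2\pi\Phi|\,\Big(\frac{t}{2W+4t}\Big)^{L-1}. \tag{3}
$$

Next take the Hubbard model with $V=0$, $N$ even and filling $\bar n=N/L$. The paramagnetic SHF equations of Ref. [3] express the minimum of the convex functional

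$$
\operatorname{tr}(h_\Phi g)+\sum_x\Big(w_xg_{xx}+\frac U4g_{xx}^2\Big),\qquad 0\le g\le2,\quad \operatorname{tr}g=N,
$$

where $h_\Phi$ is the hopping matrix. Let $\delta n_x=g_{xx}-\bar n$ and $\delta\rho^2=L^{-1}\sum_x\delta n_x^2$. The minimum is concave in $U$, with slope $L(\bar n^2+\delta\rho^2)/4$. Thus $\delta\rho$ never increases with $U$, in any sample or geometry.

Up to a constant, the potential part equals $\sum_x(w_x\delta n_x+U\delta n_x^2/4)$. This is at least $-LW^2/4U$, and it vanishes for a uniform ground state of the clean ring. By (2),

$$
\big|I_{hn}^{\rm SHF}-I_{hn}^{\rm clean}\big|\le nLW^2/4U . \tag{4}
$$

So at large $U$ the SHF current tends to its clean value, of order $t/L$, whatever the disorder. This trend was seen numerically in Ref. [5].

## III. 2D-Systems

The Hamiltonian (1) is now placed on a cylinder $\Lambda$ of circumference $L$ and width $M$, with $1\le M\le L$. The following result holds with or without spin.

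**Theorem.** *There are absolute constants $C,c>0$ with the following property. Let $k\ge C$ be an integer, $L\ge k^5$ and $W\ge Ck^{10}(t+|V|)$. Put*

$$
\epsilon=Ck^{10}t/W\le1,\qquad L'=(1-1/k)L .
$$

*Then, for every $U\ge0$ and every $\mu$:*

*(a) If $LM\le e^k$, then with probability at least $1-e^{-k}$ the ground-state current satisfies*

$$
|I(\Phi)|\le W\epsilon^{L'}\quad\text{for all }\Phi. \tag{5}
$$

*The same holds at fixed particle number if $LM\ge k^{14}$ and the Fermi level is away from the band edges, in the sense of step 6 below.*

*(b) With no upper limit on the size, and with probability at least $1-e^{-cL/k^3}$,*

$$
|I_{hn}|\le T\epsilon^{nL'}\quad\text{for all }n\ge1\text{ and all }T\ge We^{-k}. \tag{6}
$$

At a level crossing, (5) applies to both one-sided derivatives. With $k=\lceil\ln LM\rceil$, part (a) gives the decay rate

$$
(1-1/k)\,[\ln(W/t)-O(\ln\ln L)],
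$$

whose leading term cannot be improved, by (3).

In part (b), $k$ may be of order $(W/t)^{1/10}$ when $|V|\le t$. The temperature can then lie far below the exchange scale $t^2/W$. Since $|I|\le tM$ in every sample, the average studied in Ref. [3] obeys

$$
\langle|I_{h2}|\rangle_{dis}\le T\epsilon^{2L'}+2tM\,e^{-cL/k^3}. \tag{7}
$$

The proof proceeds in the following order. We first remove the flux from the regions that contain levels near the Fermi energy (step 1). We then show that, after a local unitary transformation, the remaining flux dependence is small compared with the excitation energy, even for complex flux (steps 2–4). Lastly, we treat the ground state (steps 5–6) and the Gibbs state (step 7).

Several tools are borrowed. These are local block diagonalization [13] with the norms of Ref. [14], the imaginary vector potential [15], the comparison of a state with its local modifications [16], and the use of disorder to exclude degeneracies [17]. The expansion of step 7 is related to that of Ref. [18]. What is new is their combination, which never requires a gap or an expansion in the spin sector.

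Throughout,

$$
R=10k,\qquad \Delta=10^{-10}W/k^6,\qquad \lambda=10^{-4}\Delta/k^4,\qquad \gamma=\Delta e^{-R/2}.
$$

Distances are graph distances, and the constant $C$ is chosen last.

*1. Resonant sites and choice of gauge.* The *levels* of a site are $w_x-\mu$ and, with spin, $w_x-\mu+U$. The site is *resonant* if one of them lies in $(-\Delta,\Delta)$, which has probability at most $4\Delta/W$. Let $d_x$ be the distance from $x$ to the nearest resonant site, and let $\mathcal B=\{x:d_x\le R\}$. The connected components of $\mathcal B$ are called *islands*. A *cell* is an island or a single site outside $\mathcal B$.

We need the following property:

$$
\text{every connected set }Y\text{ with }|Y|\ge n_0\text{ has at most }|Y|/k\text{ sites in }\mathcal B. \tag{8}
$$

Suppose it fails for some $Y$. A ball of radius $R$ has at most $441k^2$ sites, so at least $m=\lceil|Y|/441k^3\rceil$ resonant sites lie within distance $R$ of $Y$. Going around a spanning tree of $Y$, we can visit $m$ of them by a walk of length at most $2|Y|+2Rm\le sm$, where $s=900k^3$. The number of such sequences of sites is at most

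$$
LM\,e^m\Big(\sum_{x\in\mathbb Z^2}e^{-|x|/s}\Big)^{m}\le LM\,(9es^2)^m .
$$

Since $36es^2\Delta/W\le e^{-3}$, property (8) fails with probability at most $2LM\exp(-3n_0/441k^3)$.

For (a) we take $n_0=441k^4\le L$, and this probability is at most $2e^{-2k}$. For (b) we take $n_0=L$, and it is at most $e^{-cL/k^3}$. We assume (8) from now on. In particular, every cell has fewer than $n_0$ sites.

Cut the cylinder open into columns $0,\dots,L$, the two end columns being copies of each other. Give a bond cost $0$ if both its ends are in $\mathcal B$, and cost $1$ otherwise. Let $\ell$ be the least cost of a path between the end columns.

An optimal path can be chosen self-avoiding and touching these columns only at its ends. Without its first site, it is a connected subset of $\Lambda$ with at least $L$ sites. Each of its sites outside $\mathcal B$ is entered at cost $1$. So (8) gives $\ell\ge L'$.

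Let $\varphi_x$ be the smaller of $\ell$ and the least cost from column $0$ to $x$, and set $a_{xy}=\varphi_y-\varphi_x$. Then $|a_{xy}|\le1$, and $a_{xy}=0$ inside the islands. The circulation of $a$ is $0$ around a plaquette and $\ell$ around the cylinder. We may therefore use the gauge

$$
\theta_{xy}=z\,a_{xy},\qquad z=2\pi\Phi/\ell .
$$

A shift of $z$ by $2\pi/\ell$ is the gauge transformation generated by $e^{2\pi i\varphi_x/\ell}$. This function is single-valued on $\Lambda$ and constant on each cell.

*2. Removal of the virtual charge fluctuations.* Let $h_x$ be the on-site part of (1), shifted so that its minimum is zero, and let $H_0=\sum_xh_x$. At a non-resonant site, let $\Pi_x$ project on $n_x=n_x^*$, the number of negative levels, and put $q_x=1-\Pi_x$. Then $h_x\Pi_x=0$ and $h_x\ge\Delta q_x$. A set $Y$ without resonant sites is called *regular*, and we write $\Pi_Y=\prod_{x\in Y}\Pi_x$.

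Consider sums $B=\sum_YB_Y$ of number-conserving operators supported on connected sets, with norm

$$
\|B\|_\kappa=\max_x\sum_{Y\ni x}e^{\kappa|Y|}\|B_Y\| .
$$

A commutator is assigned to the union of the two overlapping supports. The inequality $|Y|e^{-\delta|Y|}\le1/(e\delta)$ gives $\|[G,B]\|_{\kappa-\delta}\le4\|G\|_\kappa\|B\|_\kappa/(e\delta)$. Applying this $m$ times with steps $\delta/m$,

$$
\|{\rm ad}_G^mB\|_{\kappa-\delta}\le m!\,(4\|G\|_\kappa/\delta)^m\,\|B\|_\kappa . \tag{9}
$$

Up to a constant, $\mathcal H=H_0+B$ with $\|B\|_{34}\le C_1(te^{|{\rm Im}\,z|}+|V|)$ and $C_1$ absolute. Define $\alpha$ by $C_1te^\alpha=\lambda/2$, so that

$$
e^{-\alpha}=(C_2/C)\,\epsilon \tag{10}
$$

with $C_2$ absolute. For $C$ large, $\|B\|_{34}\le\lambda$ in the whole strip $|{\rm Im}\,z|\le\alpha$. From now on $z$ is any point of this strip.

For regular $Y$, let $r_Y$ be the inverse of $\sum_{x\in Y}h_x$ on the range of $1-\Pi_Y$, extended by zero, and put

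$$
O_Y=\Pi_YB_Y(1-\Pi_Y)+(1-\Pi_Y)B_Y\Pi_Y,\qquad G_Y=r_YB_Y\Pi_Y-\Pi_YB_Yr_Y .
$$

For other sets, $O_Y=G_Y=0$. Then $[G,H_0]=-O$ and $\|G_Y\|\le\|O_Y\|/\Delta$. Also $\|O_Y\|$ and $\|B_Y-O_Y\|$ are at most $\|B_Y\|$. Conjugation by $e^G$ gives

$$
e^G(H_0+B)e^{-G}=H_0+B-O+\sum_{m\ge1}{\rm ad}_G^m\Big(\frac B{m!}-\frac O{(m+1)!}\Big).
$$

Use (9) with $\delta=1/R$. As long as $\|B\|\le2\lambda$ and $\|O\|\le\lambda$, the last sum has norm at most $24R\lambda\|O\|/\Delta\le\|O\|/4$. Only this sum contributes to the next $O$. After $R$ iterations we obtain

$$
\tilde{\mathcal H}(z)=H_0+\sum_YB_Y(z),\qquad \|B\|_{33}\le2\lambda,\qquad\|O\|_{33}\le4^{-R}\lambda . \tag{11}
$$

None of these estimates involves $U$. The construction is analytic in $z$ and covariant under gauge transformations, real or complex. Each $B_Y$ depends only on the phases of the bonds inside $Y$.

For real $z$, each $B_Y$ is Hermitian and $\tilde{\mathcal H}=\mathcal U\mathcal H\mathcal U^\dagger$ with $\mathcal U$ unitary. Summing $\|[G,n_x]\|$ over the iterations gives

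$$
\|\mathcal Un_x\mathcal U^\dagger-n_x\|\le3\lambda/\Delta . \tag{12}
$$

*3. The flux-dependent terms.* Call $Y$ *short* if $|Y|\le R/2$. We write $\tilde{\mathcal H}(z)=D+X(z)$, with $X=\sum_YX_Y$, as follows.

- $H_0$ and the terms $B_Y$ with $Y$ short and contained in $\mathcal B$ go into $D$.
- If $Y$ is short and not contained in $\mathcal B$, all its sites have $d_x>R/2$. Then $\Pi_YB_Y\Pi_Y$ goes into $D$, and $X_Y=(1-\Pi_Y)B_Y(1-\Pi_Y)+O_Y$.
- If $Y$ is not short, $X_Y=B_Y$.

The operator $D$ conserves the charge of every cell. It is also independent of $z$. Indeed, the phases vanish inside the islands. On any other short set they can be gauged away, by a transformation that is a scalar on the range of $\Pi_Y$.

Define $\omega_x=\min(1,e^{d_x-R/2})$ at non-resonant sites and $\omega_xq_x=\omega_x=0$ at resonant ones. Put $Q_Y=\gamma+\Delta\sum_{x\in Y}\omega_xq_x$. Let $\xi_Y=\|B_Y\|/\Delta+\|O_Y\|/\gamma$ in the second case above, $\xi_Y=\|B_Y\|/\gamma$ in the third, and $\xi_Y=0$ otherwise. Since $1-\Pi_Y\le\sum_{x\in Y}q_x$, (11) gives

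$$
|\langle\phi|X_Y|\phi'\rangle|\le\xi_Y\langle\phi|Q_Y|\phi\rangle^{1/2}\langle\phi'|Q_Y|\phi'\rangle^{1/2},\qquad\sum_{Y\ni x}e^{32|Y|}\xi_Y\le\frac{5\lambda}\Delta . \tag{13}
$$

*4. The cost of charge excitations is additive.* For $A\subset\Lambda$ put

$$
\omega_x^A=\omega_xe^{-{\rm dist}(x,A)},\qquad\mathcal N_A=\sum_x\omega_x^Aq_x,\qquad v_A=\sum_xe^{-{\rm dist}(x,A)}\le5|A| .
$$

To *reset* a non-resonant site means to apply the channel with Kraus operators $\Pi_x$ and $|u_0\rangle\langle u|$. Here $u_0$ is a fixed local basis state with occupation $n_x^*$, and $u$ runs over the basis states with other occupations. There are at most four Kraus operators. Each has a definite fermion parity, so even operators on other sites are unaffected.

Let $\mathcal E$ reset the sites independently with probabilities $\omega_x^A$. We claim that

$$
\tilde{\mathcal H}(0)-\mathcal E^*\tilde{\mathcal H}(0)\ \ge\ \tfrac34\Delta\,\mathcal N_A-\tfrac14\gamma\,v_A . \tag{14}
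$$

The term $H_0$ contributes at least $\Delta\mathcal N_A$. Any other term supported on $Y$ changes by at most twice its norm times $\sum_{x\in Y}\omega^A_x$.

For regular $Y$, the operator $B_Y-O_Y$ preserves the range of $\Pi_Y$, on which the resets do nothing. Its change thus vanishes on that range. It is bounded below by

$$
-2\|B_Y\|\sum_{x\in Y}\omega^A_x\sum_{y\in Y}q_y\ \ge\ -2\|B_Y\|\,|Y|e^{2|Y|}\sum_{y\in Y}\omega_y^Aq_y ,
$$

and these bounds add up to at least $-4\lambda\mathcal N_A$.

If $Y$ contains a resonant site, then $\omega_x\le e^{|Y|-R/2}$ on $Y$. These terms and the $O_Y$ together contribute at least $-6\lambda e^{-R/2}v_A$. This proves (14).

*5. The ground state.* Let $\Gamma=\gamma LM$ and $K=\tilde{\mathcal H}(0)-E(0)+\Gamma$. Take $A=\Lambda$ in (14), so that $v_A=LM$. Since $\mathcal E^*\tilde{\mathcal H}(0)\ge E(0)$,

$$
\Delta\,\mathcal N_\Lambda+\Gamma\le2K . \tag{15}
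$$

By (13) and the Cauchy-Schwarz inequality, $\|K^{-1/2}X(z)K^{-1/2}\|\le1/10$. The operator $S=D-E(0)+\Gamma=K-X(0)$ therefore satisfies

$$
0.9K\le S\le1.1K,\qquad\|S^{-1/2}X(z)S^{-1/2}\|\le1/9 . \tag{16}
$$

For real $z$, the lowest eigenvalue of $S+X(z)$ is $e(z)=E(\Phi)-E(0)+\Gamma$. By (16), $0<e(z)\le5\Gamma/4$.

Choose a lowest eigenvector of $S$ with definite cell charges. Let $P$ project on all states with these charges, and let $\bar P=1-P$. We show that, with high probability,

$$
S\ge10\,\Gamma\quad\text{on the range of }\bar P. \tag{17}
$$

If (17) fails, two unit vectors with $\langle K\rangle\le12\Gamma$ have different charges in some cell. Undo $\mathcal U$ and use (12), with $3n_0\lambda/\Delta\le1/4$. We obtain two states of $\mathcal H(0)$ within $\eta=12\Gamma$ of the ground-state energy, whose mean charges in that cell differ by at least $1/2$. Their densities at some site $x$ then differ by at least $b=1/(2n_0)$.

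Regard the ground-state energy of $\mathcal H(0)$ as a function $f(w_x)$. It is concave, with slopes in $[0,2]$. Using the two states as trial states, with $h=4\eta/b$,

$$
2f(w_x)-f(w_x+h)-f(w_x-h)\ge hb-2\eta=2\eta .
$$

The left side is nonnegative for all $w_x$, and its integral over the real line is at most $2h^2$. The event therefore has probability at most $16\eta/(b^2W)$ for each $x$. As $LM\le e^k$, the sum over $x$ is at most $768n_0^2e^{-3k}\Delta/W\le e^{-2k}$. Assume (17) from now on.

Fix a real $z_0$, put $e=e(z_0)$, and let $\mathcal T(z)=S+X(z)-e$. By (16) and (17), $\bar PS^{-1/2}\mathcal TS^{-1/2}\bar P$ is within $1/8+1/9$ of the identity on the range of $\bar P$. The Schur complement of $\mathcal T$ thus exists throughout the strip, and

$$
\mathcal T_P(z)=P\mathcal TP-PX\bar P(\bar P\mathcal T\bar P)^{-1}\bar PXP=P(S-e)P+S^{1/2}J(z)S^{1/2},\qquad\|J(z)\|\le\tfrac17 .
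$$

The gauge transformation that shifts $z$ by $2\pi/\ell$ commutes with $S$ and is a scalar on the range of $P$. Hence the analytic function $J$ is periodic. Shifting the contour, its $m$-th Fourier coefficient has norm at most $e^{-\alpha\ell|m|}/7$. For real flux it follows that

$$
\|\partial J/\partial\Phi\|\le2\pi\cdot\tfrac87\,e^{-\alpha\ell}.
$$

Let $\psi$ be a ground state at $z_0$, normalized so that $u=P\psi$ is a unit vector. Then $\mathcal T_P(z_0)u=0$, which implies $\langle u|S|u\rangle\le7e/6\le3\Gamma/2$. At another real $z$, take the trial state

$$
\psi'=u-(\bar P\mathcal T\bar P)^{-1}\bar PXu .
$$

It satisfies $\|\psi'\|\ge1$ and $\langle\psi'|\mathcal T(z)|\psi'\rangle=\langle u|\mathcal T_P(z)|u\rangle$. Therefore

$$
E(\Phi)-E(\Phi_0)\le2\pi\cdot2\Gamma e^{-\alpha\ell}\,|\Phi-\Phi_0| .
$$

Exchanging $\Phi$ and $\Phi_0$ gives $|I|\le2\Gamma e^{-\alpha\ell}$. By (10) and $\ell\ge L'$, this proves (5). No uniqueness of the ground state has been used.

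*6. Fixed particle number.* Let $\nu(s)$ count the levels below $s$, and choose $\mu$ so that $\langle\nu(0)\rangle_{dis}=N$. We assume that the mean density of levels is at least $1/W$ per site throughout $[-\Delta,\Delta]$. For large $k$ this holds at every fixed filling between empty and full, except half filling with $U>W$. Only (15) needs a new argument.

Let $E_{N'}$ be the lowest energy of $\mathcal H(0)$ with $N'$ particles, $\psi$ a corresponding state, and $\delta=E_{N'+1}-E_{N'}$. Let $p$ be $c^\dagger_{x\sigma}$ times the projector on $n_x=m$, with $m=0$ or $1$. The variational principle gives

$$
\delta\|p\psi\|^2\le\langle p\psi|[\mathcal H,p]\psi\rangle\le(w_x-\mu+mU)\|p\psi\|^2+2\lambda\|p\psi\| . \tag{18}
$$

Thus $\|p\psi\|\le2\lambda/s$ whenever this level lies below $\delta-s$. Removing a particle from the ground state with $N'+1$ particles gives the opposite estimate. Summing over sites,

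$$
\nu(\delta-s)-\zeta\le N',\qquad N'+1\le\nu(\delta+s)+\zeta,\qquad\zeta=24LM\lambda^2/s^2 .
$$

Take $s=\Delta/16$. For large $k$ we have $\zeta<sLM/2W$. By Hoeffding's inequality and $LM\ge k^{14}$, both $\nu(s)-N$ and $N-\nu(-s)$ exceed $sLM/2W$, except with probability $e^{-2k}$.

It follows that $\delta\ge-2s$ for $N'\ge N$, and $\delta\le2s$ for $N'<N$. Hence

$$
E_{N'}\ge E_N-\tfrac18\Delta\,|N'-N| .
$$

The resets change the particle number by at most $2\langle\mathcal N_\Lambda\rangle$ in mean absolute value. In the $N$-particle sector we thus have $\mathcal E^*\tilde{\mathcal H}(0)\ge E_N-\Delta\mathcal N_\Lambda/4$, and (14) again yields (15). Step 5 now applies within this sector. The total failure probability is at most $4e^{-2k}\le e^{-k}$, which completes the proof of (a).

*7. Positive temperature.* Let $\beta=1/T$, so that $\beta\gamma\le1$, and let $\mathcal Z(z)={\rm Tr}\,e^{-\beta\tilde{\mathcal H}(z)}$. We shall prove

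$$
|\mathcal Z(z)|\le e^{28L}\,\mathcal Z(0)\qquad\text{for }|{\rm Im}\,z|\le\alpha. \tag{19}
$$

The essential point is that the exponent grows with the length of the sample and not with its area.

Replace $X_Y$ by $s_YX_Y$, and let $\nabla_Y$ be the difference between $s_Y=1$ and $s_Y=0$. Then $\mathcal Z(z)$ is a sum over families of sets $Y$. Each term is the product of the $\nabla_Y$ of the family applied to the trace, with all other $s_Y$ equal to zero.

Given a family, let $A$ be the smallest set that contains column $0$ and contains every island and every member of the family that it meets. This set is connected. Let $\mathcal S$ consist of the members inside $A$. It determines $A$, and the remaining members are arbitrary sets disjoint from $A$. Summing over them,

$$
\mathcal Z(z)=\sum_{\mathcal S}\Big(\prod_{Y\in\mathcal S}\nabla_Y\Big){\rm Tr}\exp\Big[-\beta\Big(D+\sum_{Y\cap A=\emptyset}X_Y(0)+\sum_{Y\in\mathcal S}s_YX_Y(z)\Big)\Big]. \tag{20}
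$$

The terms outside $A$ have been brought to $z=0$ by conjugation with $\exp(\pm iz\sum_{x\notin A}\varphi_xn_x)$. This is allowed because $\varphi$ is single-valued outside column $0$ and constant on every cell outside $A$.

From here on, $\xi_Y$ denotes the larger of its values at $z$ and at $0$, which at most doubles the sum in (13). Put $b_Y=4\xi_Ye^{4|Y|}$. Cauchy's formula on the circle $|s_Y|=1+1/b_Y$ bounds each $\nabla_Y$ by $b_Y$ times the maximum modulus on that circle.

At most $(4e)^n$ connected sets of $n$ sites contain a given site, so $\sum_{Y\ni x}e^{-4|Y|}\le1$. Also $\omega_x\le e^{|Y|}\omega_x^A$ on any $Y$ that meets $A$. By (13), on these circles the Hermitian part of the Hamiltonian in (20) is at least

$$
\tilde{\mathcal H}(0)-\sum_{Y\cap A\neq\emptyset}\xi_YQ_Y-\sum_{Y\in\mathcal S}\big(\xi_Y+\tfrac14e^{-4|Y|}\big)Q_Y\ \ge\ \tilde{\mathcal H}(0)-\tfrac12\big(\Delta\mathcal N_A+\gamma|A|\big).
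$$

A reset lowers the entropy by at most $\ln4$, by subadditivity. By concavity, $\mathcal E$ lowers it by at most $v_A\ln4$. Applying the Gibbs variational principle to $\mathcal E(\rho)$ and using (14), every state $\rho$ satisfies

$$
{\rm Tr}\,\rho\big(\tilde{\mathcal H}(0)-\tfrac12\Delta\mathcal N_A\big)+T\,{\rm Tr}\,\rho\ln\rho\ \ge\ -T\ln\mathcal Z(0)-v_A\big(\tfrac14\gamma+T\ln4\big).
$$

For any matrix $B$ one has $|{\rm Tr}\,e^B|\le{\rm Tr}\,e^{(B+B^\dagger)/2}$ [19]. The term $\mathcal S$ of (20) is therefore at most $\mathcal Z(0)\,e^{9|A|}\prod_{Y\in\mathcal S}b_Y$.

If $|A|\ge L$, property (8) gives $|A|\le M+\sum_{\mathcal S}|Y|+|A|/k$. So in all cases $|A|\le2L+2\sum_{\mathcal S}|Y|$. Writing $e^{9|A|}=e^{14|A|}e^{-5|A|}$, we get

$$
\frac{|\mathcal Z(z)|}{\mathcal Z(0)}\le e^{28L}\sum_Ae^{-5|A|}\prod_{Y\subset A}\big(1+b_Ye^{28|Y|}\big)\le e^{28L}\sum_Ae^{-4|A|}\le e^{28L}.
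$$

The middle inequality uses $\sum_{Y\ni x}b_Ye^{28|Y|}\le40\lambda/\Delta\le1$. This proves (19).

The partition function is periodic in $\Phi$. By (19), its $m$-th Fourier coefficient is at most $\mathcal Z(0)e^{28L-\alpha\ell|m|}$. In the narrower strip $|{\rm Im}\,z|\le\ln(2/\epsilon)$, (10) and $\ell\ge L/2$ give

$$
\Big|\frac{\mathcal Z(z)}{\mathcal Z(0)}-1\Big|\le4e^{28L}\sum_{m\ge1}(2C_2/C)^{m\ell}\le\frac12
$$

for $C$ large. Thus $\ln[\mathcal Z(z)/\mathcal Z(0)]$ is analytic, periodic and bounded by $1$ in that strip. A last contour shift in (2) gives $|I_{hn}|\le2nT(\epsilon/2)^{n\ell}\le T\epsilon^{nL'}$. This completes the proof. ∎

Finally we return to the density fluctuations. At fixed $\mu$, (18) and its counterpart for removal hold with $\delta=0$. They give $\langle q_x\rangle=O(\lambda^2/\Delta^2)$ in the ground state at every non-resonant site. At $\mu=U/2$, one has $n_x^*=1$ exactly when $|w_x|<U/2$. The exact fluctuations about unit density are therefore

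$$
\langle\delta\rho^2\rangle_{dis}=\max(0,\,1-U/W)+O(k^{-6}).
$$

The repulsion can thus make the density almost uniform, as SHF theory predicts, while the current remains bounded by (5).

## IV. Conclusion

We have obtained exponential bounds on the persistent current of the exact 2D Hubbard and spinless models at strong disorder, uniformly in the on-site repulsion. On a ring, the repulsion cannot lower the decay rate of the ground-state current below its free value, to leading order. SHF theory instead restores the clean current at large $U$, and there it overestimates the current by a factor exponential in $L$. The link between a smoother density and a larger current therefore fails beyond mean field in this regime.

The constants have not been optimized, and the theorem does not reach the moderate disorder and small sizes of Ref. [3]. It does not exclude the enhancement found there. The matching lower bound is proved only for the free ring, and part (b) is grand canonical. Temperatures $0<T<We^{-k}$ are not treated, and the limit $L\to\infty$ at $T=0$ with $W/t$ fixed remains open.

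## References

1. L. P. Lévy *et al.*, Phys. Rev. Lett. **64**, 2074 (1990); V. Chandrasekhar *et al.*, *ibid.* **67**, 3578 (1991); A. C. Bleszynski-Jayich *et al.*, Science **326**, 272 (2009).
2. V. Ambegaokar and U. Eckern, Phys. Rev. Lett. **65**, 381 (1990).
3. G. Bouzerar and D. Poilblanc, arXiv:cond-mat/9605188.
4. P. J. H. Denteneer, R. T. Scalettar and N. Trivedi, Phys. Rev. Lett. **83**, 4610 (1999); B. Srinivasan, G. Benenti and D. L. Shepelyansky, arXiv:cond-mat/0301623.
5. A. Farhoodfar, R. J. Gooding and W. A. Atkinson, arXiv:1109.6920.
6. P. Henseler, J. Kroha and B. Shapiro, Phys. Rev. B **78**, 235116 (2008).
7. F. Selva and D. Weinmann, arXiv:cond-mat/0003202.
8. G. Vignale, Phys. Rev. B **51**, 2612 (1995).
9. T. Koma and H. Tasaki, Phys. Rev. Lett. **68**, 3248 (1992).
10. W. Kohn, Phys. Rev. **133**, A171 (1964).
11. H. Watanabe, Phys. Rev. B **98**, 155137 (2018).
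12. D. Ueltschi, J. Stat. Phys. **95**, 693 (1999).
13. N. Datta, R. Fernández, J. Fröhlich and L. Rey-Bellet, Helv. Phys. Acta **69**, 752 (1996); S. Bravyi, M. B. Hastings and S. Michalakis, J. Math. Phys. **51**, 093512 (2010).
14. D. Abanin, W. De Roeck, W. W. Ho and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017).
15. J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973); N. Hatano and D. R. Nelson, Phys. Rev. Lett. **77**, 570 (1996); Y. Nakamura and N. Hatano, arXiv:cond-mat/0606348.
16. H. Araki and G. L. Sewell, Commun. Math. Phys. **52**, 103 (1977).
17. F. Wegner, Z. Phys. B **44**, 9 (1981); K. Mulmuley, U. V. Vazirani and V. V. Vazirani, Combinatorica **7**, 105 (1987); M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990).
18. M. Kliesch, C. Gogolin, M. J. Kastoryano, A. Riera and J. Eisert, Phys. Rev. X **4**, 031019 (2014).
19. D. S. Bernstein, SIAM J. Matrix Anal. Appl. **9**, 156 (1988).

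**BORNES EXPONENTIELLES SUR LES COURANTS PERSISTANTS D'ÉLECTRONS EN INTERACTION**

Nous majorons rigoureusement le courant persistant du modèle de Hubbard et des fermions sans spin sur un cylindre fortement désordonné. Il décroît exponentiellement avec la circonférence, quelle que soit la répulsion locale. À température nulle, il suffit que le désordre dépasse une puissance du logarithme de la taille. Au-dessus d'une température très basse, le seuil ne dépend plus de la taille. Le retour au courant du système pur, prédit par la théorie de Hartree-Fock à forte répulsion, n'a donc pas lieu dans ce régime.
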